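\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title{Distances between point tuples in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\veps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\maketitle

\begin{abstract}
Bukh and Jeffs showed that $\frac d2\binom{n}{d+1}$ changes of orientation suffice to move one $n$-tuple of points in $\R^d$ to another. They asked whether the factor $d/2$ can be lowered, perhaps to an absolute constant. We lower it to $(1/e+o(1))d$, and prove that it cannot be lowered below $c\sqrt d$. For large non-elongated tuples, we show that the best factor is $d^{1/2+o(1)}$.
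\end{abstract}

\paragraph{Order types.}
Let $P=(p_1,\dotsc,p_n)$ be a tuple of points in $\R^d$, where $d\geq 2$ and $n\geq d+1$. We call the $(d+1)$-element subsets of $[n]$ \emph{simplices}. Each simplex selects a maximal minor of the matrix $\left[\begin{smallmatrix}1&\dotsb&1\\p_1&\dotsb&p_n\end{smallmatrix}\right]$. The sign of this minor is the \emph{orientation} of the simplex, and the list of all the orientations is the \emph{order type} of $P$. A simplex is \emph{degenerate} if its minor vanishes, and $P$ is in \emph{general position} if it has no degenerate simplices. By the work of White \cite{white} and Mn\"ev \cite{mnev}, even two tuples of the same order type need not be joined by a path of tuples in general position.

\paragraph{Distance.}
Following Bukh and Jeffs \cite{bj}, a \emph{motion} between two tuples in general position is a continuous path of tuples along which degenerate simplices occur only at finitely many moments, and only one at a time. Its \emph{cost} is the number of these moments, and $\dist(P,P')$ is the least cost of a motion from $P$ to $P'$. An affine map of positive determinant can be carried out at no cost, because such maps form a connected group.

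The main theorem of \cite{bj} is the bound
\begin{equation}\label{eq:bj}
\dist(P,P')\leq \frac d2\binom{n}{d+1}.
\end{equation}
Mirror images are at distance at least $\binom n{d+1}$, so \eqref{eq:bj} is sharp in the plane. Bukh and Jeffs left open whether the factor $d/2$ can be improved, and whether it can be made independent of $d$. We know of no later improvement. In the language of oriented matroids, a single change of orientation is a mutation. Distances in mutation graphs were recently studied by Marc \cite{marc}, who proved that they are NP-hard to compute and noted the bound $r\binom nr$ for realizable uniform oriented matroids of rank $r$.

\paragraph{Our results.}
We answer both questions. Throughout, the tuples $P,P'\in(\R^d)^n$ are in general position, and the implied constants are absolute unless we say otherwise. The first result improves \eqref{eq:bj} by a constant factor in all sufficiently high dimensions.

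\begin{theorem}\label{thm:upper}
Any two $n$-tuples $P,P'$ in $\R^d$ satisfy
\[
\dist(P,P')\leq \Bigl(\frac de+O\bigl(\sqrt{d\log d}\bigr)\Bigr)\binom n{d+1}.
\]
\end{theorem}

A tuple is \emph{$\alpha$-non-elongated} if its diameter is at most $\alpha\sqrt[d]{n}$ times its minimum distance. For two such tuples of the same order type, and for $d\equiv2\pmod 4$, the factor in \eqref{eq:bj} was reduced in \cite{bj} to $d/2-\beta$ for some $\beta>0$. We reduce it to roughly $\sqrt d$, with no assumption on the order types or on the residue of~$d$. A similar bound holds for tuples with small integer coordinates.

\begin{theorem}\label{thm:nonelongated}
Let $\alpha\geq 2$, and let $n$ be sufficiently large in terms of $d$. If $P$ and $P'$ are $\alpha$-non-elongated, then
\[
\dist(P,P')=O\bigl(\sqrt{d\log d\cdot\log\alpha}\bigr)\binom n{d+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:grid}
If all points of $P$ and $P'$ lie in $\{1,\dotsc,K\}^d$, then
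\[
\dist(P,P')=O\bigl(\sqrt{d\log d\cdot\log (dK)}\bigr)\binom n{d+1}.
\]
\end{theorem}

In the opposite direction, no absolute constant can take the place of $d/2$.

\begin{theorem}\label{thm:lower}
Let $n\geq 2d+2$. For every $n$-tuple $P$ in $\R^d$ there is a $3$-non-elongated $n$-tuple $P'$ such that
\[
\dist(P,P')\geq \frac{\sqrt{\pi(d+1)}-2}{8}\binom n{d+1}.
\]
\end{theorem}

In particular, for each fixed $\alpha\geq3$, Theorem~\ref{thm:nonelongated} is sharp up to a factor of $O(\sqrt{\log d})$. For arbitrary tuples we have not determined the order of growth of the best factor: it lies between $\sqrt d$ and $d$.

\section*{Proof of Theorem~\ref{thm:lower}}
Instead of orientations, we count partitions by hyperplanes. Call $I\subseteq[m]$ a \emph{cut} of the tuple $Q=(q_1,\dotsc,q_m)$ if some affine function is positive at $q_i$ for $i\in I$ and negative at $q_i$ for $i\notin I$. When $m=2d+2$, the cuts outnumber the simplices by a factor of order $\sqrt d$. However, a change of orientation affects only a few of them.

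\begin{lemma}\label{lem:cuts}
Let $Q,Q'$ be $m$-tuples in general position, with $m\geq d+2$. Then at most $4\dist(Q,Q')$ sets are cuts of exactly one of $Q$ and $Q'$.
\end{lemma}
\begin{proof}
Fix a motion from $Q$ to $Q'$, and let $I$ be such a set. The moments at which $I$ is a cut form an open set. This set has a boundary point $t_0$, at which $I$ is not a cut. Consider the tuple at time $t_0$. Any $d$ of its points are affinely independent, for otherwise they would lie in at least two degenerate simplices.

Taking a limit of normalized separating functions, we obtain a nonzero affine function $f$ that is nonnegative on $I$ and nonpositive off $I$. Let $S$ index the points at which $f$ vanishes. No affine function $g$ is positive on $S\cap I$ and negative on $S\setminus I$, since $f+\veps g$ would then make $I$ a cut. So the convex hulls of these two sets of points meet. Equivalently, the points of $S$ have a nonzero affine dependence that is nonnegative on $S\cap I$ and nonpositive on $S\setminus I$.

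It follows that $\abs S\geq d+1$. Since these points lie on a hyperplane, $t_0$ is one of the moments counted by the cost, and $S$ is the unique degenerate simplex at that moment. Hence $t_0$ determines $f$ up to a scalar, which leaves two possibilities for $I\setminus S$. The dependence is also unique up to a scalar, and has no zero coefficients, which leaves two possibilities for $I\cap S$.
\end{proof}

\paragraph{A distant tuple.}
Choose $y_1,\dotsc,y_n$ in the ball of radius $\sqrt[d]{2n}$ about the origin so that the $2n$ points $\pm y_i$ are at mutual distances at least $1$, any $d$ of the $y_i$ are linearly independent, and each tuple $(\pm y_1,\dotsc,\pm y_n)$ is in general position. This can be done one point at a time, as the forbidden positions are covered by $2n-1$ unit balls and a null set. Let $P'=(\veps_1y_1,\dotsc,\veps_ny_n)$, where the $\veps_i$ are independent uniform signs. This tuple is $3$-non-elongated, since $2\sqrt[d]2<3$.

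We use Schl\"afli's formula (see \cite{cover}): on $m\geq r$ vectors in $\R^r$, any $r$ of which are linearly independent, the linear functions realize exactly $2\sum_{i=0}^{r-1}\binom{m-1}i$ patterns of nonzero signs. Put $m=2d+2$, fix an $m$-element set $T\subseteq[n]$, and let $P_T,P'_T$ be the corresponding subtuples. By the case $r=d+1$, each of them has exactly $2^{m-1}$ cuts. By the case $r=d$, as in Wendel's argument \cite{wendel}, any fixed subset of $T$ is a cut of $P'_T$ with probability at least
\[
p=\frac12-2^{-m}\binom m{d+1}.
\]
So, in expectation, at least $2^{m-1}p$ sets are cuts of $P'_T$ but not of $P_T$. Equally many are cuts of $P_T$ but not of $P'_T$. Lemma~\ref{lem:cuts} and the inequality $\binom m{d+1}\leq 2^m/\sqrt{\pi(d+1)}$ give
\[
\E\dist(P_T,P'_T)\geq\frac{2^mp}{4}\geq\frac{\sqrt{\pi(d+1)}-2}8\binom m{d+1}.
\]
Now let $T$ be uniformly random too. A motion from $P$ to $P'$ restricts to a motion from $P_T$ to $P'_T$, and any given simplex lies in $T$ with probability $\binom m{d+1}/\binom n{d+1}$. Therefore
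\[
\frac{\E\dist(P,P')}{\binom n{d+1}}\geq\frac{\E\dist(P_T,P'_T)}{\binom m{d+1}},
\]
and some choice of the signs proves the theorem.

\section*{Proof of Theorem~\ref{thm:upper}}
We shall move both tuples to a random one, replacing their coordinates by Gaussian variables a block at a time. As in \cite{bj}, the degeneracies of a simplex correspond to the positive roots of a determinant, and symmetry bounds their expected number by $1/2$ per coordinate. The gain comes from two further facts. First, if the matrix involved is well conditioned, then few of the roots are real. Second, after a suitable normalization, a typical simplex is badly conditioned in at most about $d/e$ directions.

We write $\sigma_1(A)\geq\sigma_2(A)\geq\dotsb$ for the singular values of a matrix $A$, and put $\norm A=\sigma_1(A)$ and $\kappa(A)=\norm A\norm{A^{-1}}$. A matrix is \emph{Gaussian} if its entries are independent standard normal variables. A Gaussian $k$-by-$k$ matrix $G$ satisfies
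\begin{equation}\label{eq:tails}
\Pr[\norm G>s]\leq k/s,\qquad \Pr[\norm{G^{-1}}>s]\leq k^{3/2}/s.
\end{equation}
The first bound is Markov's inequality for the Frobenius norm. The second is a union bound over the rows of $G^{-1}$: the length of each row is the reciprocal of the distance from a column of $G$ to the span of the others, and this distance is distributed as the absolute value of a standard normal variable.

\paragraph{Counting real roots.}
Edelman, Kostlan and Shub \cite{eks} proved that, for independent Gaussian $k$-by-$k$ matrices $G'$ and $G$, the expected number of real roots of $\det(G'+tG)$ is
\begin{equation}\label{eq:eks}
E_k=\sqrt\pi\,\frac{\Gamma((k+1)/2)}{\Gamma(k/2)}\leq\sqrt{\pi k/2}.
\end{equation}
We need a version in which the first matrix is arbitrary.

\begin{prop}\label{prop:roots}
Let $A$ be an invertible $k$-by-$k$ matrix, let $G$ be Gaussian, and let $Z$ be the number of positive roots of $\det(A+tG)$. Almost surely all the roots are simple. Moreover,
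\[
\E Z\leq \frac k2\qquad\text{and}\qquad \E Z\leq 2+\sqrt{\tfrac18k\log\bigl(k^5\kappa(A)\bigr)}.
\]
\end{prop}

The case $k=1$ is trivial, so assume that $k\geq2$. Identify the $k$-by-$k$ matrices with $\R^N$, where $N=k^2$, and write $\abs{\,\cdot\,}$ for the Euclidean norm. The matrices of rank $k-1$ form a smooth hypersurface $\Sigma$. Its unit normal at $M$ is $\nu=\pm uv^T$, where $u,v$ are unit vectors with $u^TM=0$ and $Mv=0$. For $M\in\Sigma$ and $t>0$ set
\[
x=M-A,\qquad h=\abs{\langle x,\nu\rangle},\qquad \phi_t=(2\pi)^{-N/2}\,t^{1-N}e^{-\abs x^2/(2t^2)},
\]
and let $F(t)=\int_\Sigma\phi_t$, the integral being with respect to area. By Crofton's formula, the area of $\Sigma$ in a ball of radius $\rho$ is $O_k(\rho^{N-1})$. So the integrals below converge, and we may differentiate and take limits under the integral sign.

The next lemma is the monotonicity formula for minimal surfaces, in Huisken's Gaussian form \cite{huisken}. The minimality of $\Sigma$ is due to Tkachev \cite{tkachev}; for its proof by symmetry, see \cite{bch}.

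\begin{lemma}\label{lem:monotone}
For every $t>0$ we have $tF'(t)=\int_\Sigma(h/t)^2\phi_t$ and $F(t)\leq\sqrt k/2$.
\end{lemma}
\begin{proof}
Given $M\in\Sigma$, left multiplication by $I-2uu^T$ is an isometry that preserves $\Sigma$, fixes $M$ and reverses $\nu$. Hence the mean curvature vector at $M$ is zero. Consequently $\int_\Sigma\Div_\Sigma\xi=0$ for every smooth vector field $\xi$ on $\R^N$ whose support meets $\Sigma$ in a compact set.

This identity extends to $\xi=\phi_tx$. Indeed, cutting the field off outside a large ball introduces an error that tends to zero, by the Gaussian decay. Fix such a ball, and let the constants in this paragraph depend on it and on $k$. The matrices of rank at most $k-2$ form an algebraic set of dimension $N-4$, whose part in the ball is covered by $O(\veps^{4-N})$ balls of radius $\veps$. The part of $\Sigma$ within $2\veps$ of it thus has area $O(\veps^3)$. So a second cutoff, of gradient $O(1/\veps)$, introduces an error that tends to zero with $\veps$.

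The component of $x$ tangent to $\Sigma$ has squared length $\abs x^2-h^2$, and so
\[
\Div_\Sigma(\phi_tx)=\Bigl(N-1-\frac{\abs x^2-h^2}{t^2}\Bigr)\phi_t,\qquad
t\,\partial_t\phi_t=\Bigl(1-N+\frac{\abs x^2}{t^2}\Bigr)\phi_t.
\]
Adding these and integrating gives the first claim. In particular, $F$ is nondecreasing.

Since $\Sigma$ is a cone, $F(t)=\int_\Sigma(2\pi)^{-N/2}e^{-\abs{M-A/t}^2/2}$. As $t\to\infty$, this tends to the integral of the standard Gaussian density over $\Sigma$. For a hyperplane through the origin, that integral is $1/\sqrt{2\pi}$. By polar coordinates and Crofton's formula on the sphere, the ratio of the two integrals is the expected number of lines in which a uniformly random two-dimensional subspace meets $\Sigma$, which is $E_k$. Thus $F(t)\leq E_k/\sqrt{2\pi}\leq\sqrt k/2$ by \eqref{eq:eks}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
The discriminant of $\det(A+tG)$ is a polynomial in $G$ that does not vanish at $G=A\diag(1,\dotsc,k)$. So the roots are almost surely simple. Replacing $G$ by $-G$ negates the roots, which shows that $\E Z\leq k/2$.

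Let $Z_{a,b}$ count the roots in $[a,b]$, where $0<a<b$. By a dimension count, almost surely $A+tG\in\Sigma$ at every root $t$. Then $Z_{a,b}$ is the number of preimages of $G$ under the map $(M,t)\mapsto(M-A)/t$ from $\Sigma\times[a,b]$ to $\R^N$. The Jacobian of this map is $t^{1-N}h/t^2$. The area formula, Lemma~\ref{lem:monotone} and two applications of the Cauchy--Schwarz inequality yield
\begin{align*}
\E Z_{a,b}&=\int_a^b\Bigl(\int_\Sigma\frac ht\,\phi_t\Bigr)\frac{dt}t
\leq\int_a^b\sqrt{F(t)\cdot tF'(t)}\,\frac{dt}t\\
&\leq\Bigl(\int_a^bFF'\,dt\Bigr)^{1/2}\Bigl(\int_a^b\frac{dt}t\Bigr)^{1/2}
\leq\sqrt{\tfrac18k\log(b/a)}.
\end{align*}
Take $a=\sigma_k(A)/k^2$ and $b=k^3\sigma_1(A)$. If $t>0$ is a root, then $Av=-tGv$ for some $v\neq0$, and so $\sigma_k(A)/\norm G\leq t\leq\sigma_1(A)\norm{G^{-1}}$. By \eqref{eq:tails}, we have $Z=Z_{a,b}$ with probability at least $1-2/k$. As $Z\leq k$ always, $\E Z\leq 2+\E Z_{a,b}$.
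\end{proof}

\paragraph{Moving to a random tuple.}
We work in homogeneous coordinates. Given a positive row vector $w\in\R^n$ and a $d$-by-$n$ matrix $X$ with columns $x_i$, let $[w;X]$ denote the tuple $(x_1/w_1,\dotsc,x_n/w_n)$. Its orientations are the signs of the maximal minors of $\left[\begin{smallmatrix}w\\X\end{smallmatrix}\right]$.

Suppose that two such matrices represent tuples in general position, and that each maximal minor has only simple zeros on the segment between them. Then the distance between the tuples is at most the total number of these zeros. Indeed, a small perturbation of the endpoints costs nothing and preserves the number of zeros. Distinct minors are non-proportional irreducible polynomials, so their common zeros have codimension at least two, and a generic segment avoids them.

From now on $G$ is a Gaussian $d$-by-$n$ matrix. For $[w;X]$ in general position, define
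\[
D(w,X)=\E\dist\bigl([w;X],[w;G]\bigr)\Big/\binom n{d+1}.
\]
On the segment from $[w;G]$ to $[w';G]$ only one row moves, so each minor has at most one zero. The triangle inequality therefore gives
\begin{equation}\label{eq:join}
\dist\bigl([w;X],[w';X']\bigr)\leq\bigl(D(w,X)+D(w',X')+1\bigr)\binom n{d+1}.
\end{equation}

To bound $D(w,X)$, take a Gaussian $d$-by-$d$ matrix $H$ independent of $G$. For $1\leq j\leq d$, let $X^{(j)}$ consist of the first $j$ rows of $G$ followed by the last $d-j$ rows of $HX$. Let $X^{(0)}$ be $HX$ with its first row multiplied by the sign of $\det H$. Then $[w;X^{(0)}]$ is at distance zero from $[w;X]$, and $X^{(d)}=G$.

For a simplex $S$, a subscript $S$ on $w$, $X$, $X^{(j)}$ or $G$ denotes the restriction to the columns in $S$. Let $U_S$ be a $(d+1)$-by-$d$ matrix whose columns form an orthonormal basis of $w_S^\perp$. Every $d$-by-$(d+1)$ matrix $M$ satisfies
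\begin{equation}\label{eq:reduce}
\det\begin{bmatrix}w_S\\M\end{bmatrix}=\pm\abs{w_S}\det(MU_S),
\end{equation}
with a sign that does not depend on $M$. In particular, the square matrix
\[
Y_S=X_SU_S
\]
is invertible, and almost surely all the tuples $[w;X^{(j)}]$ are in general position. The next lemma says that, once $j$ coordinates have been replaced, the $j$ smallest singular values of $Y_S$ no longer matter.

\begin{lemma}\label{lem:block}
Let $0\leq j<j+k\leq d$. On the segment from $[w;X^{(j)}]$ to $[w;X^{(j+k)}]$, the minor of a simplex $S$ almost surely has only simple zeros. Their expected number is at most $k/2$. If $j\geq1$, it is also
\[
O\left(\sqrt{k\log\frac{d\,\sigma_1(Y_S)}{\sigma_{d-j}(Y_S)}}\right).
\]
\end{lemma}
\begin{proof}
Write $Y=Y_S$ and $W=G_SU_S$; the matrix $W$ is Gaussian. By \eqref{eq:reduce}, we must follow the determinant of $X^{(j)}_SU_S$ as its rows $j+1,\dotsc,j+k$ move linearly to the corresponding rows of $W$. Let $V$ be a $d$-by-$k$ matrix, depending only on the $d-k$ stationary rows, whose columns form an orthonormal basis of their common kernel. Let $A$ and $\widetilde G$ be the products with $V$ of the initial and the final values of the moving rows. At time $s\in[0,1]$, the determinant is a nonzero constant multiple of $\det\bigl((1-s)A+s\widetilde G\bigr)$. Given $H$ and the stationary rows, $A$ is a fixed invertible matrix and $\widetilde G$ is Gaussian. So Proposition~\ref{prop:roots} applies with $t=s/(1-s)$. This proves the first two claims. By Jensen's inequality, the last one will follow from
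\begin{equation}\label{eq:kappa}
\E\log\kappa(A)\leq\log\frac{\sigma_1(Y)}{\sigma_{d-j}(Y)}+O(\log d).
\end{equation}

For $j\geq1$ we have $A=H_0YV$, where $H_0$ consists of rows $j+1,\dotsc,j+k$ of $H$ and is independent of $V$. The restriction $H_1$ of $H_0$ to the column space of $YV$, written in an orthonormal basis, is a Gaussian $k$-by-$k$ matrix, and
\[
\kappa(A)\leq\kappa(H_1)\,\sigma_1(Y)/\sigma_k(YV).
\]
Let $\Lambda$ be the span of the right singular vectors of $Y$ for its $j$ smallest singular values. The restriction $W_1$ of the first $j$ rows of $W$ to $\Lambda$ is a Gaussian $j$-by-$j$ matrix. Take a unit vector $v$ in the column space of $V$, and write $v=v_1+v_2$ with $v_1\in\Lambda$ and $v_2\perp\Lambda$. The first $j$ rows of $W$ annihilate $v$, so $\abs{v_1}\leq\norm{W_1^{-1}}\norm W\abs{v_2}$. Hence
\[
\abs{Yv}\geq\sigma_{d-j}(Y)\abs{v_2}\geq\frac{\sigma_{d-j}(Y)}{1+\norm{W_1^{-1}}\norm W},
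\]
and the same lower bound holds for $\sigma_k(YV)$. By \eqref{eq:tails}, both $\log\kappa(H_1)$ and $\log(1+\norm{W_1^{-1}}\norm W)$ have expectation $O(\log d)$. This proves \eqref{eq:kappa}.
\end{proof}

\paragraph{Normalizing the tuple.}
Forster's theorem \cite{forster} (see also Barthe \cite{barthe}) states that, if any $d$ of the vectors $p_1,\dotsc,p_n\in\R^d$ are linearly independent and $n\geq d$, then there is an invertible linear map $L$ for which the unit vectors $x_i=Lp_i/\abs{Lp_i}$ satisfy
\begin{equation}\label{eq:isotropic}
\frac1n\sum_{i=1}^nx_ix_i^T=\frac1dI.
\end{equation}
Our tuple $P$ meets the hypothesis after a generic translation. Composing $L$ with a reflection if necessary, we may assume that $\det L>0$. So $P$ is at distance zero from $[w;X]$, where $w_i=1/\abs{Lp_i}$.

The following lemma is an analogue, for singular values, of the familiar $1-1/e$ bound for the rank of a random set in a matroid \cite{ccpv}. Its proof tracks the trace of a resolvent, in the manner of \cite{bss}. Put
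\[
r=d+1,\qquad j_0=\bigl\lceil d/e+3+\sqrt{r\log r}\,\bigr\rceil.
\]

\begin{lemma}\label{lem:rank}
Suppose that the columns of $X$ are unit vectors satisfying \eqref{eq:isotropic}, and let $S$ be a uniformly random simplex. With probability at least $1-r^{-2}$, at most $j_0$ singular values of $Y_S$ are smaller than $r^{-3/2}$.
\end{lemma}
\begin{proof}
Pick $r$ indices from $[n]$ uniformly and independently, and let $z_1,\dotsc,z_r$ be the corresponding columns of $X$. Set
\[
B_i=z_1z_1^T+\dotsb+z_iz_i^T,\qquad R_i=(I+rB_i)^{-1},\qquad q_i=z_{i+1}^TR_iz_{i+1}.
\]
Since $\abs{R_iz_{i+1}}\geq q_i>0$, the Sherman--Morrison formula gives
\[
\tr R_i-\tr R_{i+1}=\frac{r\abs{R_iz_{i+1}}^2}{1+rq_i}\geq\frac{rq_i^2}{1+rq_i}\geq q_i-\frac1r.
\]
By \eqref{eq:isotropic}, the expectation of $q_i$ given $R_i$ is $\tr R_i/d$. Therefore
\[
\E\tr R_{i+1}\leq(1-1/d)\,\E\tr R_i+1/r.
\]
Starting from $\tr R_0=d$, we obtain $\E\tr R_r\leq d/e+1$.

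Let $s$ be the number of eigenvalues of $B_r$ below $r^{-2}$. Each of them contributes at least $(1+1/r)^{-1}$ to $\tr R_r\leq d$. So $s\leq\tr R_r+1$, and $\E s\leq d/e+2$. By interlacing, deleting one summand from $B_r$ increases $s$ by $0$ or $1$, so changing one $z_i$ changes $s$ by at most~$1$. The bounded differences inequality \cite{mcdiarmid} then gives $\Pr[s\geq\E s+\lambda]\leq e^{-2\lambda^2/r}$. Hence $s\leq j_0-1$ with probability at least $1-r^{-2}$.

Extend the set of chosen indices to a simplex $S$ uniformly at random. By symmetry, $S$ is uniformly distributed. No index was chosen more than $r$ times, so $rX_SX_S^T-B_r$ is positive semidefinite. Thus $X_SX_S^T$ has at most $s$ eigenvalues below $r^{-3}$. The matrix $Y_SY_S^T$ differs from $X_SX_S^T$ by a matrix of rank at most one, and so has at most $s+1$ such eigenvalues.
\end{proof}

\paragraph{Main proof.}
Normalize $P$ as above. If $j_0\geq d$, then Lemma~\ref{lem:block} with $j=0$ and $k=d$ gives $D(w,X)\leq d/2\leq j_0/2$.

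Otherwise, move from $X^{(0)}$ to $X^{(j_0)}$, and then to $X^{(d)}$. The first segment has expected cost at most $j_0/2$ per simplex. Since $X_S$ has unit columns, $\sigma_1(Y_S)\leq\sqrt r$. By Lemma~\ref{lem:rank}, all but an $r^{-2}$ fraction of the simplices satisfy $\sigma_1(Y_S)/\sigma_{d-j_0}(Y_S)\leq r^2$. By Lemma~\ref{lem:block}, the second segment has expected cost $O(\sqrt{d\log d})$ for each of these simplices, and at most $d/2$ for each of the others. In either case,
\[
D(w,X)\leq\frac{j_0}2+O\bigl(\sqrt{d\log d}\bigr)=\frac d{2e}+O\bigl(\sqrt{d\log d}\bigr).
\]
The same holds for $P'$, and \eqref{eq:join} completes the proof.

\section*{Proof of Theorems~\ref{thm:nonelongated} and~\ref{thm:grid}}
Here no normalization is needed. We take $w=\mathbf 1=(1,\dotsc,1)$, and let $X$ have columns $p_1,\dotsc,p_n$. For points $q_0,\dotsc,q_d$ define
\[
\Delta=\abs{\det(q_1-q_0,\dotsc,q_d-q_0)},\qquad \psi=\min\bigl\{d^2,\log^+(1/\Delta)\bigr\},
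\]
where $\log^+=\max\{\log,0\}$, and $\psi=d^2$ if $\Delta=0$. Then $\psi$ is a bounded continuous function of the points. Let $\psi(P)$ be its average over the simplices of $P$.

\begin{lemma}\label{lem:dyadic}
If $P$ has diameter at most $1$, then
\[
D(\mathbf 1,X)=O\Bigl(\sqrt{(d+\psi(P))\log d}\Bigr).
\]
\end{lemma}
\begin{proof}
Move through $X^{(0)},X^{(1)},X^{(2)},X^{(4)},\dotsc,X^{(d)}$, stopping at each element of the set $J$ of powers of two below $d$. The segment that starts at $j\in J$ moves at most $j$ rows.

Fix a simplex $S$, and write $\sigma_i=\sigma_i(Y_S)$ and $\ell_i=\log^+(1/\sigma_i)$. Translating $P$ does not change $Y_S$. Placing the origin at a vertex of the simplex shows that $\sum_i\sigma_i^2\leq d$. By \eqref{eq:reduce}, $\prod_i\sigma_i=\Delta/\sqrt{d+1}$. Hence
\[
\sum_i\ell_i=\log\frac{\sqrt{d+1}}\Delta+\sum_i\log^+\sigma_i\leq\log^+(1/\Delta)+O(d).
\]
The sequence $\ell_i$ is nondecreasing, so $j\ell_{d-j}\leq2\sum_{j/2<i\leq j}\ell_{d-i}$, and therefore $\sum_{j\in J}j\ell_{d-j}\leq2\sum_i\ell_i$. By Lemma~\ref{lem:block} and the Cauchy--Schwarz inequality, the expected cost due to $S$ is at most
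\[
\frac12+\sum_{j\in J}O\Bigl(\sqrt{j\log d}+\sqrt{j\ell_{d-j}}\Bigr)
=O\Bigl(\sqrt{\bigl(d+\log^+(1/\Delta)\bigr)\log d}\Bigr).
\]
This cost is also at most $d/2$, so we may replace $\log^+(1/\Delta)$ by $\psi$. It remains to average over $S$ and use the concavity of the square root.
\end{proof}

Theorem~\ref{thm:grid} follows at once. A nondegenerate simplex with integer vertices has $\Delta\geq1$. So, after scaling by $1/(K\sqrt d)$, the tuple $P$ has diameter at most $1$ and $\psi(P)\leq d\log(K\sqrt d)$. The same is true of $P'$, and we apply Lemma~\ref{lem:dyadic} and \eqref{eq:join}. In the same way, Theorem~\ref{thm:nonelongated} follows from our last lemma.

\begin{lemma}
Let $\alpha\geq2$, and let $n$ be sufficiently large in terms of $d$. If $P$ is $\alpha$-non-elongated and has diameter $1/2$, then $\psi(P)=O(d\log\alpha)$.
\end{lemma}
\begin{proof}
The open balls of radius $1/(4\alpha\sqrt[d]n)$ about the points of $P$ are disjoint. Their union $\Omega$ has diameter at most $1$, and its volume is $(4\alpha)^{-d}$ times that of the unit ball. Pick $q_0,\dotsc,q_d,q$ from $\Omega$ uniformly and independently. As $n\to\infty$, both the radius of the balls and the probability that two of the points share a ball tend to zero, uniformly in $\alpha$. The function $\psi$ is bounded, translation invariant and uniformly continuous on bounded sets. Also, $\Delta\leq1$ for points of $\Omega$. So, for large $n$,
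\[
\psi(P)\leq1+\E\log\bigl(1/\Delta(q_0,\dotsc,q_d)\bigr).
\]

Let $\delta_i(y)$ be the Euclidean distance from $y$ to the affine hull of $q_0,\dotsc,q_{i-1}$. Then $\Delta=\prod_{i=1}^d\delta_i(q_i)$, and $\delta_i(q_i)$ has the same distribution as $\delta_i(q)$. By linearity of expectation and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\log(1/\Delta)=\E\sum_{i=1}^d\log\frac1{\delta_i(q)}\leq2\log\E\prod_{i=1}^d\delta_i(q)^{-1/2}.
\end{equation}
Condition on $q_0,\dotsc,q_{d-1}$. In suitable orthonormal coordinates centered at $q_0$, the distances $\delta_d(y),\dotsc,\delta_1(y)$ are the numbers $\rho_m=(y_1^2+\dotsb+y_m^2)^{1/2}$ for $m=1,\dotsc,d$. As $\Omega$ lies in the unit ball about $q_0$, the last expectation in \eqref{eq:jensen} is at most $(4\alpha)^d\mu$, where $\mu$ is the mean of $\prod_m\rho_m^{-1/2}$ over the unit ball.

We compute $\mu$ in spherical coordinates, given by $\rho_m=\rho_{m+1}\sin\theta_m$ and $y_{m+1}=\rho_{m+1}\cos\theta_m$. For a uniform point of the ball, the variables $\rho_d\in(0,1)$ and $\theta_1,\dotsc,\theta_{d-1}\in(0,\pi)$ are independent, with densities proportional to $\rho_d^{d-1}$ and $\sin^{m-1}\theta_m$. Since $\prod_m\rho_m=\rho_d^d\prod_m\sin^m\theta_m$, we get
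\[
\mu=2\prod_{m=1}^{d-1}\frac{\int_0^\pi\sin^{m/2-1}\theta\,d\theta}{\int_0^\pi\sin^{m-1}\theta\,d\theta}.
\]
Each factor is finite, and the factors tend to $\sqrt2$ as $m\to\infty$. Thus $\mu=e^{O(d)}$, and \eqref{eq:jensen} gives $\E\log(1/\Delta)\leq2d\log(4\alpha)+O(d)$.
\end{proof}

\end{document}
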